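\documentclass[reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\n}{\mathfrak n}
\newcommand{\f}{\mathfrak f}
\newcommand{\fa}{\mathfrak a}
\newcommand{\U}{\mathbf U}
\newcommand{\B}{\mathbf B}
\newcommand{\sa}{\mathsf a}
\newcommand{\id}{\mathrm{id}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\ten}{\otimes}

\title{Continuum quantum groups by subdivision}
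\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Appel and Sala attached to every continuum Kac--Moody algebra $\g_X$ an algebra $\U_q\g_X$, and stated that it is a topological quasi--triangular Hopf algebra quantizing $\g_X$. We give a short proof by passing to the limit from quantum groups of finite rank. Subdividing an interval does not preserve the coproduct, but the error is positive for a suitable grading, and so the coproduct, pairing, antipode and $R$--matrix all stabilize. The proof applies to every vertex space $X$. For the line, it concerns the algebra as originally presented. We show that the original relations produce $\hbar$--torsion for the tripod and the circle, and we correct them.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The continuum Kac--Moody algebra $\g_X$ of Appel, Sala and Schiffmann \cite{ASS} has Chevalley generators indexed by the intervals of a one--dimensional space $X$. Appel and Sala \cite{AS} introduced its quantization $\U_q\g_X$, extending the quantum groups of the line and the circle of \cite{SS}. Both algebras are limits of algebras of finite rank, along maps which subdivide intervals.

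These maps are not morphisms of coalgebras. The Hopf structure is therefore built in \cite{AS} by duality, from free bialgebras on all intervals. This requires checking that the quadratic Serre relations generate coideals orthogonal to the opposite half, and recovering the double relations from a matched pair. In the quantum case these checks are left to the reader. In this paper we show that they can be avoided: the whole structure can be read off from the limit.

\subsection*{The main theorem}
We prove the following form of \cite[Theorem~5.11]{AS}.

\begin{theorem*}[cf.\ Theorem~\ref{thm:main}]
For every vertex space $X$, the algebra $\U_q\g_X$ is a topological Hopf algebra. Its Borel subalgebras carry a unique non--degenerate Hopf pairing with the standard values on generators, and $\U_q\g_X$ is a quotient of their double cross product. It is quasi--triangular, and it quantizes the topological quasi--triangular Lie bialgebra $\g_X$.
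\end{theorem*}

The Lie bialgebra structure \cite[Theorem~4.6]{AS} comes out of the same proof. The only results we quote are the standard ones on quantum groups of finite rank.

\subsection*{The positivity of subdivision}
Split an interval $e$ into consecutive pieces $e'$ and $e''$. The coproducts of $X^+_e$ and $X^-_e$ each acquire one new term, proportional respectively to
\[
X^+_{e'}K_{e''}\ten X^+_{e''}\qquad\text{and}\qquad X^-_{e''}\ten K_{e''}^{-1}X^-_{e'}\ .
\]
In both, the degree of the first factor drops by one as we pass from $e'$ to $e''$. Since the two drops have the same sign, they never cancel in a product. Hence subdivision leaves unchanged every component of the coproduct whose degree was already present (Proposition~\ref{prop:key}). This reduces each axiom to finite rank. The only computations needed are an induction on the leaves of a tree and an identity in rank three.

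\subsection*{Corrections to the original statement}
With the relations of \cite[Definition~5.6]{AS} taken literally, the theorem is false when $X$ is a tripod or a circle, because the algebra has $\hbar$--torsion (Examples~\ref{ex:tripod} and \ref{ex:circle}). We keep the same generators and define $\U_q\g_X$ by the relations of the colimit of Drinfeld--Jimbo algebras with which \cite[Corollary~5.12]{AS} identifies it. Formula \eqref{eq:double} then gives the correct double relations for all pairs of intervals. The coproduct of a branched interval also acquires terms which are absent from \cite{AS}. For $X=\R$, both the algebra and the coproduct are exactly those of \cite{AS} (Proposition~\ref{prop:line}). Two normalizations are fixed in Remark~\ref{rem:norm}.

No topology for the antipode and the $R$--matrix is specified in \cite{AS}. We give one in Section~\ref{ss:top}. Infinite sums are multiplied through their partial sums, and we prove that every product occurring in the axioms converges.

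\subsection*{Earlier work}
The limit along subdivisions is due to Sala and Schiffmann \cite{SS}, who obtain the coproduct for the line and the circle from Hall algebras. Subdivision is inverse to edge contraction, studied by Maksimau \cite{Ma} and Li \cite{Li}. For Cartan data of finite rank without imaginary nodes, Li uses Hall algebras to construct the embeddings of quantum groups and to show their compatibility with coproducts and inner products. Propositions~\ref{prop:emb} and \ref{prop:key} are versions of these results, with direct proofs which allow isotropic nodes. Lemma~\ref{lem:three} contains well--known identities for quantum $\mathfrak{sl}_4$ (cf.\ \cite{Ji}). The coproduct \eqref{eq:cut} has the shape of the Connes--Kreimer coproduct \cite{CK}.

\subsection*{Outline}
Section~\ref{s:finite} collects the facts we use in finite rank, and Section~\ref{s:def} contains the definitions. In Section~\ref{s:grid} we compute in a fixed subdivision, and in Section~\ref{s:ref} we refine it. The main theorem is proved in Section~\ref{s:main}. Section~\ref{s:comp} compares our presentation with that of \cite{AS}.

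\section{Quantum groups of finite rank}\label{s:finite}

In this section, we fix conventions and state the results we shall quote. We work over $\C[[\hbar]]$ and set
\[
q=e^{\hbar/2},\quad c=(q-q^{-1})^{-1},\quad [x,y]_q=xy-q^{-1}yx,\quad s(x,y)=x^2y-(q+q^{-1})xyx+yx^2 .
\]
We write $\Delta(x)=x_1\ten x_2$, with summation understood.

Let $\fa$ be a finite--dimensional complex vector space with a non--degenerate symmetric form. Let $(\mu_i)_{i\in I}$ be a finite family in $\fa$ with $(\mu_i|\mu_i)\in\{0,2\}$. For $j\neq i$, assume that $(\mu_i|\mu_j)\in\Z_{\leqslant0}$, and that $(\mu_i|\mu_j)\geqslant-1$ if $(\mu_i|\mu_i)=2$. Set $K_\lambda=e^{\hbar\lambda/2}$ for $\lambda\in\fa$. Let $U$ be the $\hbar$--adically complete algebra generated by $\fa$ and elements $X_i^\pm$, with relations
\begin{gather}
[\xi,\xi']=0,\quad [\xi,X_i^\pm]=\pm(\xi|\mu_i)X_i^\pm,\quad [X_i^+,X_j^-]=\delta_{ij}\,c\,(K_{\mu_i}-K_{\mu_i}^{-1}),\label{eq:dj1}\\
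[X_i^\pm,X_j^\pm]=0\ \text{ if }(\mu_i|\mu_j)=0,\qquad s(X_i^\pm,X_j^\pm)=0\ \text{ if }(\mu_i|\mu_i)=2,\ (\mu_i|\mu_j)=-1,\label{eq:dj2}
\end{gather}
for $\xi,\xi'\in\fa$. Their classical limits define the Borcherds--Kac--Moody algebra $\g=\n^+\oplus\fa\oplus\n^-$. Let $U^\pm$ be the subalgebra generated by the $X_i^\pm$, and $B^\pm$ that generated by $U^\pm$, $\fa$ and the $K_\lambda$. These are not completed.

\begin{theorem}[\cite{Bo,GK,Dr,Lu,Ka,KT,EK}]\label{thm:finite}\hfill
\begin{enumerate}
\item $U$ is topologically free, it is the completed tensor product $U^+\ten\mathrm{Sym}(\fa)[[\hbar]]\ten U^-$, and $U/\hbar U=\U\g$. The form on $\fa$ extends to a non--degenerate invariant form on $\g$.
\item $U$ is a Hopf algebra in which $\fa$ is primitive and
\[
\Delta(X_i^+)=X_i^+\ten1+K_{\mu_i}\ten X_i^+,\qquad \Delta(X_i^-)=1\ten X_i^-+X_i^-\ten K_{\mu_i}^{-1}.
\]
\item There is a unique pairing $\sigma\colon B^+\times B^-\to\C((\hbar))$ such that $\sigma(1,\cdot)=\varepsilon$, $\sigma(\cdot,1)=\varepsilon$,
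\begin{gather}
\sigma(xx',y)=\sigma(x,y_1)\sigma(x',y_2),\qquad \sigma(x,yy')=\sigma(x_2,y)\sigma(x_1,y'),\label{eq:rules}\\
\sigma(\xi,\xi')=\tfrac2\hbar(\xi|\xi'),\qquad \sigma(\xi,K_\lambda)=\sigma(K_\lambda,\xi)=(\xi|\lambda),\qquad \sigma(K_\lambda,K_\mu)=q^{(\lambda|\mu)},\label{eq:cartan}
\end{gather}
$\sigma(X_i^+,X_j^-)=c\,\delta_{ij}$, and $\sigma$ vanishes on the other pairs of generators. It is homogeneous, and it is non--degenerate on $B^+\times B^-$ and on $U^+\times U^-$.
\item Let $\tau(x,y)=\sigma(Sx,y)$ be the convolution inverse of $\sigma$. For $x\in B^+$ and $y\in B^-$,
\begin{equation}\label{eq:cross}
\sigma(x_1,y_1)\,x_2y_2=y_1x_1\,\sigma(x_2,y_2),\qquad\text{that is,}\qquad yx=\sigma(x_1,y_1)\,x_2y_2\,\tau(x_3,y_3).
\end{equation}
This rule makes the $\hbar$--adic closures of $B^\pm$ a matched pair, and $U$ is the quotient of their double cross product which identifies the two copies of $\fa$.
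\item Let $R=R^-\ten R^+$ be the canonical element of $\sigma$, a formal sum such that $R^-\sigma(R^+,y)=y$ for $y\in B^-$. Then $R^{-1}=(S\ten\id)R$ and
\[
R\Delta(u)=\Delta^{\op}(u)R,\qquad(\Delta\ten\id)R=R_{13}R_{23},\qquad(\id\ten\Delta)R=R_{13}R_{12}.
\]
Moreover $R\equiv1+\hbar r\bmod\hbar^2$. Here $r=t/2+\theta$, where $t\in\fa\ten\fa$ and $\theta\in\n^-\widehat\ten\,\n^+$ are the canonical elements of the invariant form.
\end{enumerate}
\end{theorem}

The sources take the $\mu_i$ linearly independent. To reduce to that case, replace $\fa$ by $\fa\oplus\C^I\oplus(\C^I)^*$ and $\mu_i$ by $\mu_i+\epsilon_i$. Then restrict to $\fa\oplus\C^I$ and divide by the central basis vectors $\epsilon_i$. This changes neither $U^\pm$ nor the factor $\Theta$ in $R=q^t\Theta$, and the identities for $R$ amount to identities for $\Theta$ which survive the quotient.

We shall use three formal consequences. First, $\tau(x,Sy)=\sigma(x,y)$ and
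\[
\tau(xx',y)=\tau(x,y_2)\tau(x',y_1),\qquad \tau(x,yy')=\tau(x_1,y)\tau(x_2,y').
\]
Second, for $x\in U^+$ and $y\in U^-$ of weights $\mu$ and $-\mu$,
\begin{equation}\label{eq:K}
\sigma(x,K_\lambda y)=\sigma(x,y),\qquad \sigma(xK_\lambda,y)=q^{-(\lambda|\mu)}\sigma(x,y).
\end{equation}
Third, $U$ has an anti--involution $\varpi$ which fixes $\fa$, exchanges $X_i^+$ and $X_i^-$, and sends $\hbar$ to $-\hbar$. It satisfies $\Delta\varpi=(\varpi\ten\varpi)\Delta^{\op}$.

\section{Continuum quantum groups}\label{s:def}

In this section, we describe intervals in terms of finite graphs and define $\g_X$ and $\U_q\g_X$.

\subsection{Intervals}
We regard a vertex space $X$ as an oriented one--dimensional CW complex (cf.\ \cite{ASS} and \cite[\S3.2]{AS}). A \emph{grid} is a finite oriented graph embedded in $X$ compatibly with the orientation. Its vertices may be arbitrary points; allowing only rational points treats $X=\mathbb Q$ as well. Its \emph{cells} are its half--open edges $(v,w]$. There is an \emph{arrow} from a cell $e$ to a cell $e'$ if $e$ ends where $e'$ starts.

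An \emph{interval} is a non--empty connected union of pairwise disjoint cells of some grid. We write $\alpha\oplus\beta$ for a disjoint union, and $\alpha\ominus\beta$ for the difference of nested intervals, when the result is an interval. Let $\f_X$ be the lattice spanned by the characteristic functions $\xi_\alpha$, which we also denote by $\alpha$. The Euler form is given on the cells of a grid by
\[
\langle e,e'\rangle=\delta_{ee'}-\#\{\text{arrows from $e$ to $e'$}\}.
\]
It is invariant under subdivision. Set $(\alpha|\beta)=\langle\alpha,\beta\rangle+\langle\beta,\alpha\rangle$ and $\sa_{\alpha\beta}=(-1)^{\langle\alpha,\beta\rangle}(\alpha|\beta)$. Fix a vector space $\h\supseteq\C\ten\f_X$ to which $(\cdot|\cdot)$ extends as a non--degenerate symmetric form. As in \cite[\S4]{AS}, one takes $\h=\C\ten\f_X$ if possible, and adjoins a derivation for the circle.

Two cells with the same endpoint $w$ are not disjoint, so each cell of an interval $\alpha$ receives at most one arrow from within $\alpha$. Thus $\alpha$ is either a rooted tree, with $\langle\alpha,\alpha\rangle=1$, or an oriented circle with trees growing out of it, with $\langle\alpha,\alpha\rangle=0$.

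Write $\beta\to\gamma$ if $\beta,\gamma$ are disjoint intervals with exactly one arrow from $\beta$ to $\gamma$ and none back. Then $\gamma$ is a tree, and for $\alpha=\beta\oplus\gamma$ bilinearity gives
\begin{equation}\label{eq:signs}
\sa_{\beta\alpha}=\sa_{\alpha\gamma}=1,\qquad \sa_{\alpha\beta}=\sa_{\gamma\alpha}=-1 .
\end{equation}
If $\alpha=\beta\oplus\gamma$ and neither $\beta\to\gamma$ nor $\gamma\to\beta$, then $\beta,\gamma$ are trees joined by two arrows, and these four numbers vanish.

\subsection{Grids}
The \emph{atoms} of a grid $P$ are its cells and its oriented circles. We only use grids without loops in which $(e|i)\geqslant-1$ for every cell $e$ and atom $i$. Trisecting all cells of any grid achieves this, and splitting a cell preserves it. For a circle $C$ and a cell $e$, the number $(C|e)$ is $0$ if $e\subset C$, and otherwise it is minus the number of endpoints of $e$ on $C$. So the atoms satisfy the assumptions of Section~\ref{s:finite}.

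Let $\f_P$ be the lattice spanned by the cells. We include in the datum $P$ a finite--dimensional non--degenerate subspace $\h_P\subseteq\h$ containing $\f_P$. Write $P\leqslant P'$ if $\h_P\subseteq\h_{P'}$ and every cell of $P$ is a union of cells of $P'$. This order is directed. Section~\ref{s:finite}, applied to $\h_P$ and the atoms, yields $\U_P$, $\B_P^\pm$, $\g_P$, $\Delta_P$, $S_P$, $\sigma_P$, $\tau_P$ and $R_P$. The algebras are graded by $\f_P$, with $\deg X_i^\pm=\pm i$.

A \emph{$P$--interval} $\alpha$ is an interval made of cells of $P$. Its atoms are its circle, if it has one, and its remaining cells. They form a rooted tree. For distinct atoms $i,j$ of $\alpha$, we have $(i|j)=-1$ if one is the parent of the other, and $(i|j)=0$ otherwise.

A \emph{cut} $(\beta,\gamma)\vdash\alpha$ is a partition of $\alpha$ into two unions of cells, possibly empty, with no arrow from $\gamma$ to $\beta$. Let $n(\beta,\gamma)$ be the number of arrows from $\beta$ to $\gamma$. The set $\beta$ is empty or is an interval containing the root. The set $\gamma$ is a union of intervals with no arrows between them. We write $X^\pm_\gamma$ for the product of the corresponding commuting generators, and $X^\pm_\emptyset=1$.

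\subsection{The algebras}
Let $\tilde\g_X$ be the $\f_X$--graded Lie algebra generated by the abelian Lie algebra $\h$ and elements $x_\alpha^\pm$ of degree $\pm\alpha$, with relations
\begin{equation}\label{eq:classical}
[\xi,x_\alpha^\pm]=\pm(\xi|\alpha)x_\alpha^\pm,\qquad
[x_\alpha^+,x_\beta^-]=\delta_{\alpha\beta}\,\xi_\alpha+\sa_{\alpha\beta}(x^+_{\alpha\ominus\beta}-x^-_{\beta\ominus\alpha}),
\end{equation}
where undefined terms are zero. It is spanned by $\h$ and brackets of generators of one sign, so its degree zero part is $\h$. The \emph{continuum Kac--Moody algebra} $\g_X$ is its quotient by the sum of the graded ideals which meet $\h$ trivially \cite{ASS}.

\begin{definition}\label{def:U}
The \emph{continuum quantum group} $\U_q\g_X$ is the $\hbar$--adically complete algebra generated by $\h$ and elements $X_\alpha^\pm$, one pair for each interval, with the following relations.
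\begin{enumerate}
\item \textbf{Drinfeld--Jimbo relations:} \eqref{eq:dj1} and \eqref{eq:dj2} hold for the atoms of every grid.
\item \textbf{Join relations:} if $\beta\to\gamma$, then
\begin{equation}\label{eq:join}
X^+_{\beta\oplus\gamma}=X_\beta^+X_\gamma^+-q^{-1}X_\gamma^+X_\beta^+,\qquad X^-_{\beta\oplus\gamma}=X_\gamma^-X_\beta^--qX_\beta^-X_\gamma^- .
\end{equation}
\end{enumerate}
\end{definition}

\section{Computations in a fixed grid}\label{s:grid}

In this section, we work in a single algebra $\U_P$. All intervals and cuts are made of cells of $P$.

\begin{lemma}\label{lem:root}
The generators attached to atoms extend uniquely to a family $X_\alpha^\pm\in\U_P$, indexed by $P$--intervals, which satisfies \eqref{eq:join}.
\end{lemma}

\begin{proof}
If $\alpha=\alpha'\oplus e$ with $e$ a leaf, we must set $X^+_\alpha=[X^+_{\alpha'},X^+_e]_q$. The generators of two leaves commute, and $[[x,y]_q,z]_q=[[x,z]_q,y]_q$ when $yz=zy$. By induction, the choice of leaf is therefore irrelevant. Next, $[[x,y]_q,z]_q=[x,[y,z]_q]_q$ when $xz=zx$. Removing a leaf of $\gamma$, this gives \eqref{eq:join} by induction on the size of $\gamma$. Finally, set $X_\alpha^-=\varpi(X_\alpha^+)$.
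\end{proof}

\begin{proposition}\label{prop:cut}
For $P$--intervals $\alpha,\beta$, we have $\sigma_P(X_\alpha^+,X_\beta^-)=c\,\delta_{\alpha\beta}$, and
\begin{equation}\label{eq:cut}
\begin{aligned}
\Delta_P(X_\alpha^+)&=\sum_{(\beta,\gamma)\vdash\alpha}(1-q^{-2})^{n(\beta,\gamma)}\,X_\beta^+K_\gamma\ten X_\gamma^+,\\
\Delta_P(X_\alpha^-)&=\sum_{(\beta,\gamma)\vdash\alpha}(1-q^{2})^{n(\beta,\gamma)}\,X_\gamma^-\ten K_\gamma^{-1}X_\beta^- .
\end{aligned}
\end{equation}
Moreover, with $\kappa\neq\emptyset$ in both sums,
\begin{equation}\label{eq:double}
\begin{aligned}
[X_\alpha^+,X_\beta^-]={}&c\sum_{(\alpha',\kappa)\vdash\alpha,\ (\kappa,\beta')\vdash\beta}(1-q^{-2})^{n(\alpha',\kappa)}(1-q^2)^{n(\kappa,\beta')}\,X^-_{\beta'}X^+_{\alpha'}K_\kappa\\
&-c\sum_{(\kappa,\alpha')\vdash\alpha,\ (\beta',\kappa)\vdash\beta}(q-q^{-1})^{n(\kappa,\alpha')}(1-q^2)^{n(\beta',\kappa)}\,X^+_{\alpha'}K_\kappa^{-1}X^-_{\beta'} .
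\end{aligned}
\end{equation}
\end{proposition}

\begin{proof}
Formula \eqref{eq:cut} holds for atoms. Let $\alpha=\alpha'\oplus e$, where $e$ is a leaf with parent $p$. For a cut $(\beta,\gamma)\vdash\alpha'$, the bracket $[X_\beta^+K_\gamma\ten X_\gamma^+,\ X_e^+\ten1+K_e\ten X_e^+]_q$ equals
\[
\begin{cases}
X^+_{\beta\cup e}K_\gamma\ten X_\gamma^++(1-q^{-2})\,X_\beta^+K_{\gamma\cup e}\ten X^+_{\gamma\cup e}&\text{if }p\subseteq\beta,\\
X_\beta^+K_{\gamma\cup e}\ten X^+_{\gamma\cup e}&\text{if }p\subseteq\gamma.
\end{cases}
\]
Indeed, $(\beta|e)=-1$ and $(\gamma|e)=0$ in the first case, and the values are exchanged in the second. These terms are exactly the cuts of $\alpha$ which restrict to $(\beta,\gamma)$. This proves the first line of \eqref{eq:cut}, and $\varpi$ gives the second.

The pairing vanishes for $\alpha\neq\beta$ by homogeneity. Since $(\alpha',e)$ is a cut of $\alpha$ and $(e,\alpha')$ is not, \eqref{eq:rules}, \eqref{eq:K} and induction give
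\[
\sigma_P(X_\alpha^+,X_\alpha^-)=-q^{-1}\sigma_P(X_e^+X_{\alpha'}^+,X_\alpha^-)=-q^{-1}(1-q^2)c^2=c .
\]
Finally, substitute \eqref{eq:cut} in the first identity of \eqref{eq:cross}, with $x=X_\alpha^+$ and $y=X_\beta^-$. The two paired factors must have the same support $\kappa$, which is then empty or an interval. The terms with $\kappa=\emptyset$ give the commutator. By \eqref{eq:K}, the other pairings equal $c\,q^{n(\kappa,\alpha')}$ on the left and $c$ on the right. This is \eqref{eq:double}.
\end{proof}

\begin{lemma}\label{lem:three}
Suppose that $xz=zx$ and $s(y,x)=s(y,z)=0$. Set $u=[x,y]_q$, $v=[y,z]_q$ and $w=[u,z]_q=[x,v]_q$. Then
\[
yw=wy,\qquad [u,v]=(q-q^{-1})\,wy .
\]
If $s(x,y)=0$, then $s(x,v)=s(u,z)=0$. If $s(z,y)=0$, then $s(z,u)=s(v,x)=0$.
\end{lemma}

\begin{proof}
Note that $s(a,b)=a[a,b]_q-q[a,b]_qa$ and $s(b,a)=[a,b]_qb-qb[a,b]_q$. So the hypotheses read $uy=qyu$ and $yv=qvy$. Expanding first $v$ and then $u$ in the commutator, we get
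\[
[u,v]=q\,yw-q^{-1}wy,\qquad [u,v]=q\,wy-q^{-1}yw .
\]
As $q+q^{-1}$ is invertible, the first two claims follow. If $s(x,y)=0$, then $s(x,v)=[s(x,y),z]_q=0$, that is, $xw=qwx$. Hence $uw=qwu$, that is, $s(u,z)=0$. Likewise $s(z,y)=0$ gives $s(z,u)=[x,s(z,y)]_q=0$, so $wz=qzw$ and $wv=qvw$.
\end{proof}

\section{Refinement}\label{s:ref}

In this section, we compare the algebras attached to two grids $P\leqslant P'$.

\subsection{The colimit}

\begin{proposition}\label{prop:emb}
There is a morphism of algebras $\U_P\to\U_{P'}$ which fixes $\h_P$ and sends $X_\alpha^\pm$ to $X_\alpha^\pm$ for every $P$--interval $\alpha$. It is injective, also modulo $\hbar$, and the induced map $\g_P\to\g_{P'}$ preserves the invariant forms.
\end{proposition}

\begin{proof}
Enlarging $\h_P$ and adding cells only add generators and relations. So it is enough to split one cell $e$ as $e'\to e''$, and to check the relations involving $X_e^\pm$. The relation for $[X_e^+,X_e^-]$ is \eqref{eq:double}, where only $\kappa=e$ occurs. The rest of \eqref{eq:dj1} is clear.

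For \eqref{eq:dj2}, let $i\neq e$ be an atom of $P$. The integers $(i|e')$ and $(i|e'')$ are non--positive, and their sum $(i|e)$ is $0$ or $-1$. If both vanish, $X_i^+$ commutes with $X_e^+$. Otherwise, apply Lemma~\ref{lem:three} to $(X_i^+,X_{e'}^+,X_{e''}^+)$ if $(i|e')=-1$, and to $(X_{e'}^+,X_{e''}^+,X_i^+)$ if $(i|e'')=-1$. It gives $s(X_e^+,X_i^+)=0$, and also $s(X_i^+,X_e^+)=0$ when $i$ is a cell. Now apply $\varpi$. So the morphism exists, and it preserves each $X_\alpha^\pm$ by Lemma~\ref{lem:root}.

For $x,y$ of degrees $\mu\neq0$ and $-\mu$ in $\g_P$ or $\g_{P'}$, invariance gives
\begin{equation}\label{eq:form}
[x,y]=(x|y)\,\mu\in\h .
\end{equation}
Hence $\g_P\to\g_{P'}$ preserves the forms, and so it is injective. The PBW theorem and topological freeness give the other claims.
\end{proof}

We may therefore set $\U=\bigcup_P\U_P$ and $\B^\pm=\bigcup_P\B_P^\pm$.

\begin{corollary}\label{cor:flat}
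The algebra $\U_q\g_X$ is the $\hbar$--adic completion of $\U$, and $\g_X=\bigcup_P\g_P$. In particular, $\U_q\g_X$ is topologically free and reduces to $\U\g_X$ modulo $\hbar$.
\end{corollary}

\begin{proof}
The relations of Definition~\ref{def:U} hold in $\U$. Conversely, they yield compatible maps $\U_P\to\U_q\g_X$. This proves the first claim.

Reduce \eqref{eq:double} modulo $\hbar$. A term in which $n$ arrows are cut in total is divisible by $\hbar^{n-1}$. The terms with $n=0$ give $\delta_{\alpha\beta}\xi_\alpha$. Those with $n=1$ give $x_\gamma^+$, $-x_\gamma^+$, $x_\gamma^-$ or $-x_\gamma^-$, according as
\[
\alpha=(\gamma\to\beta),\qquad\alpha=(\beta\to\gamma),\qquad\beta=(\gamma\to\alpha),\qquad\beta=(\alpha\to\gamma).
\]
By \eqref{eq:signs} and the sentence following it, this is \eqref{eq:classical}. We obtain a graded surjection $\tilde\g_X\to\bigcup_P\g_P$ which is the identity on $\h$. By \eqref{eq:form}, every non--zero graded ideal of the target has a non--zero part of degree zero. So the target is $\g_X$. Finally, $\U$ is torsion--free and $\U/\hbar\U=\bigcup_P\U\g_P$.
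\end{proof}

\subsection{Positivity}
For a cell $e$ of $P$, let $e_{\rm in}$ and $e_{\rm out}$ be the first and the last cell of $P'$ in $e$. For $\mu\in\f_{P'}$, let $\mu[e']$ be its coefficient on the cell $e'$, and set
\[
j(\mu)=\sum_{e\text{ cell of }P}\bigl(\mu[e_{\rm in}]-\mu[e_{\rm out}]\bigr).
\]
The function $j$ is additive and vanishes on $\f_P$.

\begin{proposition}\label{prop:key}
For $u\in\U_P$, the difference $\Delta_{P'}(u)-\Delta_P(u)$ is a sum of terms $u'\ten u''$ with $j(\deg u')>0$.
\end{proposition}

\begin{proof}
Both coproducts are multiplicative, so it is enough to consider generators. There is no difference on $\h_P$ or on circles. For a cell $e$, the two trivial cuts in \eqref{eq:cut} give $\Delta_P(X_e^\pm)$. Any other cut $(\beta,\gamma)$ has $e_{\rm in}\subseteq\beta$ and $e_{\rm out}\subseteq\gamma$. Its first factor has degree $\beta$ or $-\gamma$, and $j(\beta)=j(-\gamma)=1$.
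\end{proof}

We use this in the following form. Let $u,v\in\U_P$ be homogeneous.
\begin{itemize}
\item[$(*)$] \emph{If a sum over the terms of $\Delta_{P'}(u)$ only involves those with $\deg u_1\in\f_P$, then $\Delta_{P'}$ may be replaced by $\Delta_P$. The same holds for a sum over the terms of $\Delta_{P'}(u)$ and $\Delta_{P'}(v)$ which only involves those with $\deg u_1+\deg v_1\in\f_P$.}
\end{itemize}
For the second statement, note that two non--negative values of $j$ with sum zero both vanish. The conditions may equally be imposed on the second factors, and $(*)$ may be iterated.

\begin{corollary}\label{cor:pair}
The pairings $\sigma_{P'}$ and $\tau_{P'}$ restrict to $\sigma_P$ and $\tau_P$.
\end{corollary}

\begin{proof}
By homogeneity and $(*)$, the restriction of $\sigma_{P'}$ satisfies \eqref{eq:rules} for $\Delta_P$. It has the correct values on generators by Proposition~\ref{prop:cut}, so it is $\sigma_P$. In the identity $\sigma_{P'}(x_1,y_1)\tau_{P'}(x_2,y_2)=\varepsilon(x)\varepsilon(y)$, only terms with $\deg x_1+\deg y_1=0$ contribute. By $(*)$, the restriction of $\tau_{P'}$ is thus the convolution inverse of $\sigma_P$.
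\end{proof}

We obtain pairings $\sigma$ and $\tau$ on $\B^+\times\B^-$.

\section{The quasi--triangular Hopf structure}\label{s:main}

In this section, we specify the topology and prove the main theorem.

\subsection{Completed tensor products}\label{ss:top}
We use the weak topology defined by the pairings. Let $\lambda\in\h_P$ and $\mu,\nu\in\f_P$. Take $y\in\U^-_{P}K_{\lambda+\mu}$ of degree $-\mu$ and $x\in\U^+_{P}K_{-\lambda-\nu}$ of degree $\nu$. For $a\in\U^+$, $k\in\mathrm{Sym}(\h)$ and $b\in\U^-$, set
\[
\varphi_{y,x}(akb)=\sigma(a,y)\,k(\lambda)\,\tau(x,b),
\]
where $k$ is evaluated at $\lambda$ through the form. We call $\varphi_{y,x}$, and tensor products of such maps, \emph{test functionals of level $P$}. The factors $K$ are chosen so that $\sigma(ak,y)=\sigma(a,y)k(\lambda)$ and $\tau(x,kb)=k(\lambda)\tau(x,b)$. Hence
\begin{equation}\label{eq:test}
\varphi_{y,x}(ab)=\sigma(a,y)\,\tau(x,b)\qquad\text{for all }a\in\B^+,\ b\in\B^- .
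\end{equation}

A \emph{series of level $P$} is a formal sum of components of $\U_P^{\ten n}$ for the triangular decomposition and the gradings of $\U_P^\pm$. An example is $R_P$. A test functional involves a single component, of finite rank over the Cartan part. So it extends to series, and it is $\hbar$--adically continuous at each level. By Theorem~\ref{thm:finite}(3), the functionals of level $P$ separate the series of level $P$.

\begin{definition}
A family of series $(a_P)$, given for all large $P$, \emph{converges} if $\varphi(a_{P'})=\varphi(a_P)$ whenever $P\leqslant P'$ and $\varphi$ has level $P$. The space $\U^{\widehat\ten n}$ consists of the convergent families, two being identified if they agree for large $P$.
\end{definition}

An element $a$ is determined by the values $\varphi(a)$, and so are its \emph{partial sums} $a_P$ for large $P$. The constant families form a dense copy of $\bigcup_P\U_P^{\ten n}$ for the topology in which all test functionals are continuous with discrete values. Products, and maps such as $\Delta\ten\id$ and $S\ten\id$, are computed on partial sums. They are defined when the result converges. A \emph{topological} quasi--triangular Hopf structure is one for which both sides of each axiom are defined and equal. Maps are given on the dense subalgebra $\U$ and extended $\hbar$--adically to $\U_q\g_X$.

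\subsection{The main theorem}

\begin{theorem}\label{thm:main}
Let $X$ be a vertex space.
\begin{enumerate}
\item $\U_q\g_X$ is a topological Hopf algebra. The space $\h$ is primitive, $\varepsilon(X_\alpha^\pm)=0$, and $\Delta(X_\alpha^\pm)$ is the sum \eqref{eq:cut} over all cuts of $\alpha$. The antipode is the convolution series $S=\sum_{n\geqslant0}(\varepsilon-\id)^{*n}$.
\item There is a unique homogeneous pairing of the topological Hopf subalgebras $\B^+$ and $\B^-$ which satisfies \eqref{eq:rules}, \eqref{eq:cartan} and $\sigma(X_\alpha^+,X_\beta^-)=\delta_{\alpha\beta}/(q-q^{-1})$. It is non--degenerate.
\item Through \eqref{eq:cross}, the closures of $\B^\pm$ form a matched pair, and $\U_q\g_X$ is the quotient of their double cross product which identifies the two copies of $\h$. The canonical element $R$ of $\sigma$ is a quasi--triangular structure.
\item The Euler form extends to a non--degenerate invariant form on $\g_X$ with $(x_\alpha^+|x_\beta^-)=\delta_{\alpha\beta}$. Its canonical element $r_X$ makes $\g_X$ a topological quasi--triangular Lie bialgebra, with $\delta(\h)=0$ and
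\[
\delta(x_\alpha^\pm)=\xi_\alpha\wedge x_\alpha^\pm+\sum_{\beta\oplus\gamma=\alpha}\sa_{\beta\alpha}\,x_\beta^\pm\wedge x_\gamma^\pm,\qquad u\wedge v=\tfrac12(u\ten v-v\ten u).
\]
The Hopf algebra $\U_q\g_X$ quantizes it: it is topologically free, it reduces to $\U\g_X$ modulo $\hbar$, and $\Delta-\Delta^{\op}\equiv\hbar\delta$ and $R\equiv1+\hbar r_X$ modulo $\hbar^2$.
\end{enumerate}
\end{theorem}

\begin{proof}
We take $\Delta(u)=(\Delta_P(u))$, $S(u)=(S_P(u))$ and $R=(R_P)$. Every axiom holds for the partial sums, by Theorem~\ref{thm:finite}. It remains to see that the families involved converge. Throughout, $a\in\B_P^+$ and $b\in\B_P^-$ are homogeneous, test functionals have level $P$, and we compute at a level $P'\geqslant P$. The products $ab$, and likewise the products $ba$, span dense subspaces of $\U_P$.

(1) A test functional of level $P$ is supported in degrees lying in $\f_P$. By $(*)$, the coproduct and its iterates converge. By \eqref{eq:test},
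\[
\varphi_{y,x}(S_{P'}(ba))=\sigma(S_{P'}a,y)\,\tau(x,S_{P'}b)=\tau(a,y)\,\sigma(x,b),
\]
which is independent of $P'$. So $S(u)$ converges. As $S_{P'}$ preserves degrees, $(*)$ shows that $(S\ten\id)\Delta(u)$ and $(\id\ten S)\Delta(u)$ converge too. The products $\Delta(u)\Delta(v)$, $S(u_1)u_2$ and $u_1S(u_2)$ converge because they equal $\Delta(uv)$ or $\varepsilon(u)$ at each level. The formula for $\Delta$ is Proposition~\ref{prop:cut}. The series for $S$ is Takeuchi's \cite{Ta}; it converges $\hbar$--adically in each $\U_P$, since $\U\g_P$ is connected.

(2) Existence and non--degeneracy follow from Corollary~\ref{cor:pair} and Proposition~\ref{prop:cut}. By $(*)$, any pairing as in the statement satisfies \eqref{eq:rules} for $\Delta_P$ on $\B_P^+\times\B_P^-$. So it restricts to $\sigma_P$.

(3) In the rule $ba=\sigma(a_1,b_1)\,a_2b_2\,\tau(a_3,b_3)$, the first factors have opposite degrees, and so do the third factors. By $(*)$, the rule is a finite sum independent of $P'$. The same holds for the two actions of the matched pair, which are obtained from it by applying a counit. Hence the double cross products of finite rank form a direct system of algebras. Its limit is the double cross product of $\B^+$ and $\B^-$, and identifying the two copies of $\h$ commutes with this limit.

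Now take test functionals $\varphi_{y,x}$, $\varphi_{y',x'}$, $\varphi_{y'',x''}$ on the successive factors. Up to values of the counit, \eqref{eq:test} and $R^-\sigma(R^+,y)=y$ give the following values:
\[
\begin{array}{c|c|c|c}
R&(S\ten\id)R&(\Delta\ten\id)R&(\id\ten\Delta)R\\ \hline
\tau(x,y')&\sigma(x,y')&\tau(x'x,y'')&\tau(x,y''y')
\end{array}
\]
None of them depends on $P'$. So $R$, $R^{-1}$, $R_{13}R_{23}$ and $R_{13}R_{12}$ converge. Finally,
\[
R\,\Delta(ab)=\Delta^{\op}(a)\,R\,\Delta(b)=a_2R^-b_1\ten a_1R^+b_2 .
\]
Both factors are ordered as in \eqref{eq:test}, so $\varphi_{y,x}\ten\varphi_{y',x'}$ takes the value
\[
\sigma(a,yy'_1)\,\tau(x_1,y'_2)\,\tau(x'x_2,b).
\]
Here the degrees of $y_1'$ and $x_2$ must lie in $\f_P$. By $(*)$, the value is independent of $P'$. Thus $R\Delta(u)=\Delta^{\op}(u)R$ converges for all $u$.

(4) Topological freeness and the reduction modulo $\hbar$ are Corollary~\ref{cor:flat}; the generators are primitive modulo $\hbar$ by \eqref{eq:cut}. The invariant forms of the $\g_P$ glue by Proposition~\ref{prop:emb}. Their values on generators follow from \eqref{eq:form} and \eqref{eq:classical}.

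At each level, $(\Delta_P-\Delta_P^{\op})/\hbar$ and $(R_P-1)/\hbar$ reduce to a quasi--triangular Lie bialgebra structure $(\delta_P,r_P)$ on $\g_P$. Contracting one factor of $r_{P'}$ with $v\in\g_P$ gives the component of $v$ in $\n^-$ or $\n^+$, plus half its Cartan component. This does not depend on $P'$. So the $r_P$ are the partial sums of $r_X$, and each term of the classical Yang--Baxter equation and of $\delta_P(v)=[v\ten1+1\ten v,r_P]$ converges against the invariant form. The cobracket and its iterates converge by $(*)$. To compute $\delta$, reduce \eqref{eq:cut} modulo $\hbar^2$. The trivial cuts contribute $\xi_\alpha\wedge x_\alpha^\pm$, a cut with $\beta\to\gamma$ contributes $2x_\beta^\pm\wedge x_\gamma^\pm$, and the other cuts contribute nothing. By \eqref{eq:signs}, this is the stated formula.
\end{proof}

\begin{remark}
The coproduct also converges in the completion by degrees used for the cobracket in \cite[\S4.1]{AS}. Indeed, by $(*)$ each bihomogeneous component of $\Delta(u)$, and of the termwise product $\Delta(u)\Delta(v)$, is computed in a single $\U_P\ten\U_P$. On the other hand, the antipode cannot be iterated: if $\alpha$ is a tree with $m$ cells in $P$, then $S_P^2(X_\alpha^+)=q^{-2m}X_\alpha^+$.
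\end{remark}

\section{Comparison with the presentation of Appel and Sala}\label{s:comp}

In this section, $\U^{\rm AS}_X$ denotes the algebra of \cite[Definition~5.6]{AS}, which has the same generators as $\U_q\g_X$. The coproduct of \cite[Theorem~5.11]{AS} is the part of \eqref{eq:cut} with $n(\beta,\gamma)\leqslant1$, by \eqref{eq:signs}. So it agrees with ours on unbranched intervals. For consecutive intervals $\alpha_1\to\alpha_2\to\cdots$, we abbreviate $X^\pm_{\alpha_1\oplus\alpha_2}$ to $X^\pm_{12}$, and so on.

\begin{proposition}\label{prop:line}
We have $\U^{\rm AS}_\R=\U_q\g_\R$, with the same coproduct.
\end{proposition}

\begin{proof}
We write out the relations of $\U^{\rm AS}_\R$, whose coefficients are tabulated in \cite[Remark~5.5]{AS}. Besides the action of $\h$, there are the Serre relations, which are \eqref{eq:join} and, for $X=X^\pm$,
\begin{gather*}
[X_1,X_3]=0,\qquad X_1X_{12}=qX_{12}X_1,\qquad X_{12}X_2=qX_2X_{12},\\
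[X_2,X_{123}]=0,\qquad[X_{12},X_{23}]=(q-q^{-1})X_{123}X_2 .
\end{gather*}
The double relations are $[X_\alpha^+,X_\alpha^-]=c(K_\alpha-K_\alpha^{-1})$ and
\begin{align*}
[X_1^+,X_{12}^-]&=-K_1X_2^-,&[X_2^+,X_{12}^-]&=qK_2^{-1}X_1^-,\\
[X_{12}^+,X_1^-]&=-X_2^+K_1^{-1},&[X_{12}^+,X_2^-]&=q^{-1}X_1^+K_2,\\
[X_{12}^+,X_{23}^-]&=(q^{-2}-1)X_1^+K_2X_3^-,&[X_{23}^+,X_{12}^-]&=(q^2-1)X_3^+K_2^{-1}X_1^-,
\end{align*}
with $[X_\alpha^+,X_\beta^-]=0$ in all other positions.

This list contains the relations of Definition~\ref{def:U}, since the first line of Serre relations is \eqref{eq:dj2}. Conversely, work in the grid with cells $\alpha_1,\alpha_2,\alpha_3$. The second line of Serre relations is Lemma~\ref{lem:three} and its image under $\varpi$. The double relations are \eqref{eq:double}.
\end{proof}

For general $X$, the double relation of \cite{AS} for $\alpha\neq\beta$ has terms proportional to $\sa_{\alpha\beta}$, which involve $\alpha\ominus\beta$ or $\beta\ominus\alpha$. It has one further term, proportional to $(\beta|\alpha\triangledown\beta)$. Here $\alpha\triangledown\beta$ is the smallest interval from which both $\alpha$ and $\beta$ can be subtracted, and the term is dropped if there is none. This does not always agree with \eqref{eq:double}.

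\begin{example}\label{ex:tripod}
Let $X$ be a tripod with one incoming and two outgoing edges. Take arcs $\alpha\to\beta$ and $\alpha\to\beta'$ meeting at the branch point, and set $\omega=\alpha\oplus\beta\oplus\beta'$. The relations of $\U_X^{\rm AS}$ include the joins for $\alpha\to\beta$ and $\alpha\oplus\beta\to\beta'$. They also say that $X^+_\alpha$, $X^-_\beta$ and $X^-_{\beta'}$ commute pairwise. It follows that $[X_\alpha^+,X^-_{\alpha\oplus\beta}]=-qX_\beta^-K_\alpha$, and then
\[
[X_\alpha^+,X_\omega^-]=q^2(q-q^{-1})\,X_\beta^-X_{\beta'}^-K_\alpha .
\]
But $(\alpha|\omega)=0$ and $\alpha\triangledown\omega$ does not exist, so this commutator is also declared to vanish. Hence $\hbar X_\beta^-X_{\beta'}^-=0$ in $\U_X^{\rm AS}$. Since $x_\beta^-x_{\beta'}^-\neq0$ in $\U\g_X$, the algebra $\U_X^{\rm AS}$ is not a topologically free deformation of $\U\g_X$.
\end{example}

\begin{example}\label{ex:circle}
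Let $X=S^1$, cut into four consecutive arcs. The relations of Definition~\ref{def:U} are among those of $\U_X^{\rm AS}$, so \eqref{eq:double} holds there and gives
\[
[X^+_{123},X^-_{341}]=(q-q^{-1})\bigl(q\,X_{23}^+K_1^{-1}X_{34}^--X_{41}^-X_{12}^+K_3\bigr).
\]
The two intervals on the left are not nested, and their strict union $S^1$ pairs to zero with every arc. So this commutator too is declared to vanish. The expression in parentheses is thus killed by $\hbar$, although its classical limit is non--zero by the PBW theorem.
\end{example}

\begin{remark}\label{rem:norm}
In \cite{AS}, the value of the pairing on $\h$ is printed as $(\xi|\xi')/\hbar$. The factor $2$ in \eqref{eq:cartan} is forced by the formula $\sigma(K_\alpha,K_\beta)=q^{(\alpha|\beta)}$, which is also asserted there. The series for $S$ is printed without the sign $(-1)^n$. The remaining differences are conventions. The rules \eqref{eq:rules} define a Hopf pairing of $\B^+$ with $(\B^-)^{\rm cop}$ when tensor factors are paired from the inside out, and we write the negative factor of $R$ and $r_X$ first.
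\end{remark}

\end{document}
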